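\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{them}{Theorem}[section]
\newtheorem*{mthem}{Main Theorem}
\newtheorem{pro}[them]{Proposition}
\newtheorem{cor}[them]{Corollary}
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[them]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ma}{\mathrm{Marg}}
\newcommand{\spt}{\mathrm{Spt}}
\newcommand{\ball}{\mathcal{B}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the solution to the Monge problem selected by all strictly concave approximations of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juillet proved that on the real line the optimal plans for the cost $|x-y|^p$ converge, as $p$ increases to $1$, to the excursion coupling. Kanoria extended this to Euclidean spaces, for costs with a first order expansion and under moment conditions. We prove that, between any two probability densities on a complete Riemannian manifold, the convergence holds for \emph{every} sequence of increasing strictly concave costs that tends to the distance. The densities need no moment, no regularity and no separation. The target may also have a singular part carried by a set of zero length, and the marginals may vary in total variation. We determine exactly how far strict concavity can be relaxed. The proof replaces $\Gamma$-convergence by a comparison of potentials and a contact set argument.
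\end{abstract}

We begin with the vocabulary needed for the Main Theorem. Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $n+1\geq2$, for instance a Euclidean space, and $\d$ is its distance. We write $\ma(\mu,\nu)$ for the set of measures on $M\times M$ with marginals $\mu$ and $\nu$, and we use the weak topology for such measures.

\begin{defi}
A \emph{profile} is a continuous, concave, strictly increasing function $\ell$ on $[0,\infty[$ with $\ell(0)=0$. A plan $\pi$ is \emph{$\ell$-optimal} if it is concentrated on a set that is cyclically monotone for the cost $\ell\circ\d$. As this cost is a distance, this amounts to the existence of a \emph{potential}, that is, a function $u:M\to\R$ such that
\begin{equation}\label{eq:pot}
u(y)-u(x)\leq \ell(\d(x,y))\quad\text{on }M\times M,\text{ with equality on }\spt(\pi).
\end{equation}
A sequence of profiles $(\ell_k)$ is \emph{admissible} if it converges pointwise to the identity and there is no nontrivial interval on which infinitely many $\ell_k$ are affine.
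\end{defi}

Any two probability measures have an $\ell$-optimal plan. When the minimum of $\int\ell(\d)\,d\pi$ is finite, the $\ell$-optimal plans are exactly the minimizers (see \cite[Theorem 5.10]{Vi} and its proof). Every sequence of strictly concave profiles that tends to the identity is admissible.

The Monge problem is the case $\ell=\id$, and it usually has many solutions. Here is what is known about selecting one by perturbing the cost.

\begin{itemize}
\item For a fixed strictly concave profile on a Euclidean space, the common mass $\mu\wedge\nu$ does not move. If $\mu$ is absolutely continuous, the rest is transported by a unique map \cite{GM,PPS}.
\item On the line, Juillet \cite{Ju} proved that the optimal plans for $|x-y|^{1-\eps}$ converge, for marginals with finite first moment. He constructed the limit, called it the \emph{excursion coupling}, and characterized it by a secondary problem and by a non-crossing property. He suggested that general strictly concave costs should give the same limit on the line \cite[Remark 5.6]{Ju}. He also conjectured that in Euclidean spaces the limit for the power costs is an excursion coupling on each transport ray \cite[Remark 5.7]{Ju}.
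\item Kanoria \cite{Ka} proved this conjecture when $\mu$ is absolutely continuous and both marginals integrate $|x|\ln(1+|x|)$. For finite first moments, he obtained the same limit for families $\ell_\eps=\id+\eps\ell_*+o(\eps)$ with $\ell_*$ strictly concave, under conditions of growth and of convexity in $\eps$. His method is the $\Gamma$-convergence argument used by Ambrosio and Pratelli \cite{AP} for convex costs: a cluster point minimizes $\int\ell_*(\d)\,d\pi$ among the solutions of the Monge problem.
\end{itemize}

A general sequence has no such function $\ell_*$. For $\ell_\eps(t)=t+\eps(1-e^{-t/\eps})$, for example, the second derivatives at any two distinct lengths have different orders of magnitude, so no normalization of $\ell_\eps-\id$ has a strictly concave limit. On the line this is harmless, because the non-crossing property passes to the limit. In higher dimension two routes may avoid each other for every $\eps$ and overlap in the limit. We show that the selection takes place nevertheless. Our only assumption on the marginals is the following.
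\begin{itemize}
\item[(H)] $\mu$ is absolutely continuous, and the singular part of $\nu$ is concentrated on a Borel set $Z$ of zero one-dimensional Hausdorff measure.
\end{itemize}
It holds for any two densities, and it allows $\nu$ to have atoms.

\begin{mthem}
Let $\mu,\nu$ be probability measures on $M$ satisfying \textup{(H)}, let $(\ell_k)$ be admissible and let $\ell_*$ be a strictly concave profile. For $\pi\in\ma(\mu,\nu)$, statements 1, 3 and 4 below are equivalent. If $\mu$ and $\nu$ have finite first moments, they are also equivalent to 2.
\begin{enumerate}
\item (Limit problem) $\pi$ is a cluster point of a sequence $(\pi_k)$, where $\pi_k$ is $\ell_k$-optimal and the marginals of $\pi_k$ tend to $\mu$ and $\nu$ in total variation.
\item (Secondary problem) $\pi$ minimizes $\int\ell_*(\d)\,d\pi$ among the $\id$-optimal elements of $\ma(\mu,\nu)$.
\item (Monotonicity) $\pi$ is concentrated on a $\d$-cyclically monotone set in which no two arches cross or connect (Definition \ref{def:arches}).
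\item (Excursion coupling) $\pi$ is the excursion coupling of $\mu$ and $\nu$ (Definition \ref{def:exc}).
\end{enumerate}
\end{mthem}

\begin{cor}\label{cor:main}
Let $(\ell_k)$ be a sequence of profiles converging pointwise to the identity.
\begin{itemize}
\item[1'.] If $(\ell_k)$ is admissible and \textup{(H)} holds, every sequence $(\pi_k)$ as in statement 1 converges to the excursion coupling. If moreover $\mu\perp\nu$, this coupling is induced by a map $T$, and $\pi_k\{\d(y,T(x))>\eps\}\to0$ for all $\eps>0$.
\item[1''.] If $(\ell_k)$ is not admissible, there are two densities on $\R^{n+1}$ and $\ell_k$-optimal plans between them that do not converge to the excursion coupling.
\end{itemize}
\end{cor}

Section \ref{sec:def} defines the excursion coupling, and Section \ref{sec:static} proves $3\Leftrightarrow4$ and $2\Leftrightarrow4$. These two sections adapt \cite{Ju,Ka} to our setting. The new part is the implication $1\Rightarrow4$, proved in Section \ref{sec:limit}. Section \ref{sec:end} completes the proofs. Section \ref{sec:rem} comments on the tools and on the cases that are not covered.

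\begin{defi}[after {\cite{Ju}}]\label{def:arches}
An \emph{arch} is a pair $(x,y)$ with $x\neq y$. Two arches $(x,y)$ and $(x',y')$ \emph{connect} if $y=x'$. They \emph{cross} if $x,x',y,y'$ are distinct and lie in this order on a minimizing geodesic.
\end{defi}

\section{Definition of the excursion coupling on a manifold}\label{sec:def}

\subsection{The real line}

We only need Juillet's construction when all the mass moves to the right.

\begin{pro}[Juillet]\label{pro:line}
Let $\mu_1\perp\nu_1$ be finite measures on $\R$ with the same mass. Assume that $\mu_1$ has no atom and that $F(t)=(\mu_1-\nu_1)(]-\infty,t])$ is nonnegative. Set
\[T(s)=\inf\{t>s:\ F(t)\leq F(s)\},\qquad \kappa=(\id,T)_\#\mu_1 .\]
\begin{itemize}
\item[(a)] $\kappa$ has marginals $\mu_1,\nu_1$ and is concentrated on $\{(\sigma,\tau):\sigma<\tau\}$. Any two intervals $]s,T(s)[$ are nested or disjoint.
\item[(b)] $\kappa$ is the only plan with these marginals that is concentrated on a subset of $\{\sigma<\tau\}$ without crossing arches.
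\item[(c)] For $z\leq z'$ we have $\kappa\{\sigma\leq z,\ \tau>z'\}=\inf_{[z,z']}F$.
\end{itemize}
\end{pro}

Indeed, the coupling of \cite[Theorem 1.1]{Ju} joins the two ends of each component of $\{F>h\}$, with weight $dh$. This gives (a) and (c). Statement (b) is the implication $3\Rightarrow4$ of the Main Theorem of \cite{Ju}. Moments play no role, since one can map $\R$ increasingly onto a bounded interval. The same coupling is studied by Nutz and Wang \cite{NW}.

\subsection{Transport rays}

Let $u:M\to\R$ be $1$-Lipschitz. A \emph{ray} is a maximal unit speed geodesic $R:I\to M$, defined on an open interval, with $u(R(s))=s$. We extend it by continuity to the closure $\overline I$ of $I$ in $\R$; the added points are its \emph{ends}. We use the following facts from \cite{FM,Kl}. The rays are pairwise disjoint and contain no end of a ray. The ends form a set of zero volume. At the points of a ray, $u$ is differentiable and $\nabla u$ is the direction of the ray. Finally, $\nabla u$ is locally Lipschitz on the Borel set $\mathcal T_\eps$ of points whose ray extends by more than $\eps$ on both sides \cite[Theorem 2.10]{Kl}.

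Along a ray we identify the normal spaces with $\R^n$ by a parallel orthonormal frame. For a symmetric matrix $Q$ we write $Q[a]=Qa\cdot a$.

\begin{lem}\label{lem:rays}
There are a measure $\mathfrak m$ on the set of rays and, for almost every ray $R$, a matrix $Y=Y_R(s)$ of normal Jacobi fields with $\det Y>0$ on $I$, such that:
\begin{itemize}
\item[(a)] the volume restricted to the union of the rays is $\int R_\#(\det Y_R(s)\,ds)\,\mathfrak m(dR)$;
\item[(b)] $Q=Y^{\mathsf T}Y'$ is symmetric, and $u(\exp_{R(s)}Y(s)a)=s+\frac12Q(s)[a]+o(|a|^2)$ for almost every $s\in I$;
\item[(c)] if $Z$ is a Borel set with $\mathcal H^1(Z)=0$, then on almost every ray $Y(t)=0$ for all $t\in\overline I$ such that $R(t)\in Z$.
\end{itemize}
\end{lem}

\begin{proof}
Sort the rays into countably many disjoint families, each consisting of rays that cross a small piece of smooth hypersurface once, transversally, at a point $z$ of some $\mathcal T_\eps$. Identify the piece with a ball of $\R^n$, and extend the direction of the rays to a Lipschitz vector field $e$ along it. The map $\Phi(z,s)=\exp_z((s-u(z))e(z))$ is locally Lipschitz, and for almost every $z$ it is differentiable at $(z,s)$ for all $s$. The fields $\partial_{z_j}\Phi$ are Jacobi fields. They are normal on almost every ray of the family, because $u(\Phi(z,s))=s$. Let $Y$ be their matrix. The area formula gives (a) with $|\det Y|$, the measure $\mathfrak m$ being $dz$.

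Near a point $x_0$, for small $\eps$, we have
\[\max_{\d(x_0,y)=\eps/2}\big(u(y)-\d(\cdot,y)\big)\leq u\leq\min_{\d(x_0,y)=\eps/2}\big(u(y)+\d(\cdot,y)\big),\]
with equalities on $\mathcal T_\eps$. The left side is semiconvex and the right side is semiconcave. By Alexandrov's theorem, $u$ has a second order expansion at almost every point of $\mathcal T_\eps$. Its Hessian is locally bounded on $\mathcal T_\eps$ and is the derivative of $\nabla u$ along this set. Differentiating $\nabla u\circ\Phi=\partial_s\Phi$ in $z$ gives $Y'=(\nabla^2u)Y$ for almost every $(z,s)$, whence (b). As $Y$ is invertible at the crossing time, Gronwall's lemma shows that it is invertible on $I$. We orient the frame so that $\det Y>0$.

For (c), fix $j$ and freeze all coordinates of $z$ except $z_j$. Where the $j$-th column of $Y(t)$ is nonzero, the map $(z_j,t)\mapsto\Phi(z,t)$ has an injective differential. The set of such points splits into countably many pieces on which the map is bi-Lipschitz \cite[3.2.2]{Fe}. So its part that is sent into $Z$ has zero length, and projects onto a negligible set of values of $z_j$. We conclude by Fubini's theorem.
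\end{proof}

\subsection{The coupling}

If two $\id$-optimal plans $\pi,\tilde\pi$ have the same difference of marginals, they have the same potentials. Indeed, let $u,\tilde u$ be respective potentials and $v=\arctan(u-\tilde u)$. Then $v(y)-v(x)$ is nonnegative $\pi$-a.e., nonpositive $\tilde\pi$-a.e., and has the same integral for both plans. So it vanishes almost everywhere for both.

Assume (H), and set $\mu_0=(\mu-\nu)^+$ and $\nu_0=(\nu-\mu)^+$. Let $f$ be the density of $\mu_0$, and $g$ that of the absolutely continuous part of $\nu_0$. Take an $\id$-optimal plan $\pi^0\in\ma(\mu_0,\nu_0)$ with potential $u$. For $\pi^0$-almost every $(x,y)$, the point $x$ differs from $y$ and is not an end. Hence $x=R(\sigma)$ and $y=R(\tau)$ for a unique ray $R$, with $\sigma<\tau$, and
\begin{equation}\label{eq:disint}
\pi^0=\int(R\times R)_\#\pi^R\ \mathfrak m(dR),
\end{equation}
where $\pi^R$ is concentrated on $\{\sigma<\tau\}$. Almost surely, $\tau\in I$ if $y\notin Z$, while $\tau=\sup I$ and $Y(\tau)=0$ if $y\in Z$, by Lemma \ref{lem:rays}(c). So the marginals of $\pi^R$ are
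\begin{equation}\label{eq:marg}
\mu^R=f(R(s))\det Y(s)\,ds,\qquad \nu^R=g(R(s))\det Y(s)\,ds+m_R\,\delta_{\sup I}.
\end{equation}
The number $m_R\geq0$ is determined by the equality of the masses. If $m_R>0$, then $\sup I<\infty$ and $Y(\sup I)=0$. The measures \eqref{eq:marg} do not depend on $\pi^0$, and they satisfy the assumptions of Proposition \ref{pro:line}. Let $F_R$ and $T_R$ be the corresponding functions.

\begin{defi}\label{def:exc}
Set $T(R(s))=R(T_R(s))$. The \emph{excursion coupling} of $\mu$ and $\nu$ is $(\id,\id)_\#(\mu\wedge\nu)+(\id,T)_\#\mu_0$.
\end{defi}

The map $T$ is measurable, as one reads in the charts $\Phi$. The excursion coupling belongs to $\ma(\mu,\nu)$ and has $u$ as a potential. It does not depend on the choice of $u$, by the equivalence $3\Leftrightarrow4$ below. In Euclidean spaces, with finite first moments, $T$ is the generalized excursion coupling map of \cite{Ka}.

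\section{Monotone plans and solutions of the secondary problem}\label{sec:static}

\paragraph{Proof of $3\Leftrightarrow4$.}
Assume 3. As arches do not connect, the marginals of the off-diagonal part of $\pi$ are mutually singular, so they are $\mu_0$ and $\nu_0$. In \eqref{eq:disint}, almost every $\pi^R$ is concentrated on a set without crossing arches, and Proposition \ref{pro:line}(b) gives 4.

Conversely, choose a Borel subset $D$ of the union of the rays that carries $\mu_0$ and has $\nu_0(D)=0$. The excursion coupling is concentrated on the union of the diagonal and of $\{(x,T(x)):x\in D,\ T(x)\notin D\}$. This set is cyclically monotone, and its arches do not connect. Two crossing arches would belong to the same ray, which Proposition \ref{pro:line}(a) excludes.\qed

\paragraph{Proof of $2\Leftrightarrow4$ for finite first moments.}
Let $\pi\in\ma(\mu,\nu)$ be $\id$-optimal. Its off-diagonal part has marginals $\mu_0+\mu'$ and $\nu_0+\mu'$ for an absolutely continuous $\mu'$. It therefore disintegrates as in \eqref{eq:disint}, with $\pi^R\{\sigma\leq z<\tau\}=F_R(z)$. For $\rho>0$,
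\begin{equation}\label{eq:stoploss}
\int(\tau-\sigma-\rho)^+d\pi^R=\int\pi^R\{\sigma\leq z,\ \tau>z+\rho\}\,dz\leq\int\inf_{[z,z+\rho]}F_R\ dz,
\end{equation}
with equality for the excursion coupling by Proposition \ref{pro:line}(c). Write $\ell_*(t)=ct+\int\min(t,\rho)\,\eta(d\rho)$, where $\eta=-\ell_*''$ has full support in $]0,\infty[$. Since $\min(t,\rho)=t-(t-\rho)^+$ and $\int\d\,d\pi$ does not depend on $\pi$, the excursion coupling is a minimizer.

If $\pi$ is also a minimizer, then on almost every ray \eqref{eq:stoploss} is an equality for $\eta$-almost every $\rho$. So $\pi^R\{\sigma\leq z,\tau>z'\}=\inf_{[z,z']}F_R$ for a dense set of pairs $z<z'$. This determines $\pi^R$, and hence $\pi$.\qed

\section{Solutions of the limit problem are the excursion coupling}\label{sec:limit}

We prove $1\Rightarrow4$. In \S\ref{ss:zoom} we magnify a thin tube around a typical ray $R$. The goal is to show that no arch of $\pi^R$ is shorter than the arch of the excursion coupling with the same starting point. In \S\ref{ss:comp} we obtain a lower bound on the length of the arches, whose quality depends on a one-sided curvature bound for the level sets of the potentials. Without any curvature bound, it already excludes very short arches. In \S\ref{ss:flat} we use this to prove the best curvature bound, which makes the lower bound sharp.

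\subsection{Magnifying a tube around a ray}\label{ss:zoom}

\paragraph{Removing the common mass.}
Pass to a subsequence along which $\pi_k\to\pi$. Let $u_k$ be a potential of $\pi_k$ vanishing at a fixed point. Since $\ell_k\to\id$ locally uniformly, we may assume that $u_k$ converges locally uniformly to a $1$-Lipschitz function $u$. It is a potential of $\pi$ for the profile $\id$.

Let $[0,\rho_k]$ be the largest interval starting at $0$ on which $\ell_k$ is linear. By admissibility, $\rho_k\to0$. If two arches of $\spt(\pi_k)$, of lengths $d_1$ and $d_2$, connect, then \eqref{eq:pot} gives $\ell_k(d_1)+\ell_k(d_2)\leq\ell_k(d_1+d_2)$, so that $d_1+d_2\leq\rho_k$. Hence the restriction $\pi_k^0$ of $\pi_k$ to $\{\d>\rho_k\}$ has marginals at most $(\mu_k-\nu_k)^+$ and $(\nu_k-\mu_k)^+$, where $\mu_k,\nu_k$ are the marginals of $\pi_k$.

A cluster point of $(\pi^0_k)$ has marginals at most $\mu_0$ and $\nu_0$. It does not charge the diagonal, so it is the off-diagonal part $\pi^0$ of $\pi$. The marginals of $\pi^0$ differ by $\mu_0-\nu_0$, so they equal $\mu_0$ and $\nu_0$. After discarding a mass that tends to zero, we may assume that the marginals of $\pi_k^0$ are at most $\mu_0$ and $\nu_0$. Then the restrictions $\pi_k'$ and $\pi_k''$ of $\pi_k^0$ to $\{y\notin Z\}$ and $\{y\in Z\}$ converge to the corresponding restrictions $\pi'$ and $\pi''$ of $\pi^0$.

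It remains to prove that almost every $\pi^R$ in \eqref{eq:disint} is induced by $T_R$.

\paragraph{Choice of the ray.}
Let $\mathcal F\subset L^1(M)$ consist of $f$, $g$, and the densities of the first marginals of $\chi(u(y))\pi'$ and $\chi(u(y))\pi''$, for $\chi$ in a countable dense subset of $C_c(\R)$. There is a sequence $r_j\to0$ such that, on almost every ray,
\begin{equation}\label{eq:tube}
v\big(\exp_{R(s)}r_jY(s)a\big)\longrightarrow v(R(s))\quad\text{in }L^1_{\rm loc}(\R^n\times I)\quad\text{for all }v\in\mathcal F.
\end{equation}
Indeed, let $D_rv(x)$ be the mean of $|v-v(x)|$ on the open ball $\ball(x,r)$. Then $D_rv\to0$ in $L^1_{\rm loc}(M)$. By Lemma \ref{lem:rays}(a), along a suitable sequence, $(D_{Cr_j}v)\circ R\to0$ in $L^1_{\rm loc}(I)$ for almost every ray, all $v\in\mathcal F$ and all integers $C\geq1$. Compare both sides of \eqref{eq:tube} with $v(R(s'))$ and average over $|s'-s|\leq r_j$. The first difference is controlled by $(D_{Cr_j}v)\circ R$. The second tends to zero by continuity of translations in $L^1$.

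We fix a ray satisfying \eqref{eq:marg}, \eqref{eq:tube} and Lemma \ref{lem:rays}(b), with $\pi^R\neq0$. Multiplying all measures by a constant, we assume that $\pi^R$ has mass $1$.

\paragraph{Coordinates.}
For $\sigma\leq\tau$ in $I$, set
\[N(\sigma,\tau)=\int_\sigma^\tau(Y^{\mathsf T}Y)^{-1}ds,\qquad\text{and}\qquad P(\sigma,\tau)=N(\sigma,\tau)^{-1}\ \text{ if }\sigma<\tau.\]
The positive definite matrix $P(\sigma,\tau)$ decreases strictly when the interval $[\sigma,\tau]$ grows. For $a\in\R^n$, $\sigma\in I$ and $w\in\R$, let
\[X^r(a,\sigma,w)=\exp_{R(s)}\big(rY(s)a\big),\qquad\text{where }s=\sigma-r^2\big(\tfrac12Q(\sigma)[a]+w\big).\]
Increasing $w$ moves the point backwards. The \emph{graph at level $\sigma$} of a function $W$ is the set of points $X^r(a,\sigma,W(a))$. All error terms below are uniform when the variables stay in compact subsets of $\R^n$, $\R$, $I$ and $\{\sigma<\tau\}$.

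\begin{lem}
As $r\to0$, for $\sigma<\tau$,
\begin{align}
\d\big(X^r(a,\sigma,w),X^r(b,\tau,w')\big)&=\tau-\sigma+r^2\big(\tfrac12P(\sigma,\tau)[b-a]+w-w'+O(r)\big),\label{eq:dist}\\
u\big(X^r(a,\sigma,w)\big)&=\sigma-r^2(w+o(1)).\label{eq:u}
\end{align}
The bound $O(r)$ holds in the $C^2$ norm with respect to $(a,w,b,w')$.
\end{lem}

\begin{proof}
The points $R(\sigma)$ and $R(\tau)$ are interior to a minimizing geodesic, so $\d$ is smooth near this pair. We apply Taylor's formula in $r$. The first variation vanishes. The normal displacements contribute $r^2/2$ times the minimum of the index form over the normal fields with end values $Y(\sigma)a$ and $Y(\tau)b$. Since $Y$ solves the Jacobi equation and $Q$ is symmetric, the index form of a field $Y\xi$ with these end values is
\[Q(\tau)[b]-Q(\sigma)[a]+\int_\sigma^\tau|Y\xi'|^2ds.\]
The minimum of the integral is $P(\sigma,\tau)[b-a]$. The displacements along the ray cancel the terms in $Q$ and add $r^2(w-w')$. This proves \eqref{eq:dist}.

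By Lemma \ref{lem:rays}(b), for almost every $s$ formula \eqref{eq:u} holds at the points $X^r(a,s,-\frac12Q(s)[a])$. Take one such level before and one after a given compact subset of $I$. As $u$ is $1$-Lipschitz, \eqref{eq:dist} with $b=a$ gives the two inequalities of \eqref{eq:u} in between.
\end{proof}

In the coordinates $(a,s)$ the volume is $r^n(\det Y(s)+o(1))\,da\,ds$. By \eqref{eq:tube}, the laws of $(a,s,u(y))$ under $r_j^{-n}\pi'$ and $r_j^{-n}\pi''$, where $(a,s)$ are the coordinates of $x$, converge vaguely to
\begin{equation}\label{eq:vague}
da\otimes\pi^R|_{\{\tau\in I\}}\qquad\text{and}\qquad da\otimes\pi^R|_{\{\tau=\sup I\}}.
\end{equation}
For each $j$ choose $k_j$ so large that the same holds for $\pi'_{k_j}$, $\pi''_{k_j}$ and $u_{k_j}$, and that $u_{k_j}-u$ and $\ell_{k_j}-\id$ are $o(r_j^2)$ locally uniformly. We relabel the sequence by $k$ and usually omit this index, writing $r=r_k$, $X=X^{r_k}$ and $\Lambda=\ell_k^{-1}$. From now on $o(1)$ refers to $k\to\infty$. The function $\Lambda$ is convex, $\Lambda=\id+o(r^2)$ locally uniformly, and \eqref{eq:u} holds for $u_k$.

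Let $\phi(a,\sigma)$ be the smallest and $\psi(a,\sigma)$ the largest $w\in[-1,1]$ such that $u_k(X(a,\sigma,w))=\sigma$. On any compact set these functions are defined for large $k$ and are $o(1)$. The function $\phi$ is lower semicontinuous.

The distance in \eqref{eq:dist} is increasing in $w$ and decreasing in $w'$. Given $L=\tau-\sigma+o(r^2)$, the implicit function theorem shows that it is at least $L$ if and only if $w'\leq G(a,w,b)$, with the same cases of equality, where
\begin{equation}\label{eq:G}
G(a,w,b)=G^L_{\sigma,\tau}(a,w,b)=w+\tfrac12P(\sigma,\tau)[b-a]+o(1)\quad\text{in }C^2.
\end{equation}
Solving for $w$ instead, the open ball of radius $L$ around $X(b,\tau,w')$ is described at level $\sigma$ by
\begin{equation}\label{eq:ball}
w<w'-\tfrac12P(\sigma,\tau)[b-a]+o(1),
\end{equation}
where the error is again small in $C^2$.

\begin{lem}\label{lem:loc}
Let $\sigma<\tau$ be in $I$ and $x=X(a,\sigma,o(1))$.
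\begin{itemize}
\item[(a)] If $\d(x,y)=\tau-\sigma+o(r^2)$ and $u_k>\sigma$ on $\ball(y,\d(x,y))$, then $y=X(a+o(1),\tau,o(1))$.
\item[(b)] If $y=X(a+o(1),\tau,o(1))$ and $\sigma<\sigma'<\tau$, a point of the minimizing geodesic from $x$ to $y$ at distance $\sigma'-\sigma+o(r^2)$ from $x$ has the form $X(a+o(1),\sigma',o(1))$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $\sigma^-<\sigma$ in $I$ and let $x^-=X(a,\sigma^-,0)$. A minimizing geodesic from $x^-$ to $y$ meets $\{u_k=\sigma\}$, so
\begin{equation}\label{eq:excess}
\d(x^-,y)\geq\sigma-\sigma^-+\d(x,y)-o(r^2).
\end{equation}
In the limit the three points lie on a minimizing geodesic, so $\d(y,R(\tau))\to0$. Let $r'$ be the maximum of $r$ and the distance from $y$ to the ray. Write $y=X^{r'}(b',\tau',0)$, with $b'$ bounded and $\tau'=\tau+o(1)$. At this scale, $x$ and $x^-$ have transverse coordinate $a'=ra/r'$. Inserting \eqref{eq:dist} at scale $r'$ in \eqref{eq:excess} gives
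\[\big(P(\sigma,\tau')-P(\sigma^-,\tau')\big)[b'-a']\leq o(1),\]
so $b'-a'\to0$. When $r'>r$, the vector $b'$ stays away from $0$. Hence $r'=O(r)$ and $y=X(a+o(1),\tau',0)$. Finally \eqref{eq:dist} gives $\tau'=\tau+o(r^2)$.

(b) The geodesic depends smoothly on its endpoints. So the point is $x'=X(a',\sigma'',0)$, with $a'$ bounded and $\sigma''=\sigma'+o(1)$. Inserting \eqref{eq:dist} in $\d(x,x')+\d(x',y)=\d(x,y)$ gives $a'=a+o(1)$, and then $\sigma''=\sigma'+o(r^2)$.
\end{proof}

\paragraph{The arches in the tube.}
For an arch $(x,y)\in\spt(\pi_k)$ we write $\sigma=u_k(x)$ and $\tau=u_k(y)$, so that its length is $\Lambda(\tau-\sigma)$. By \eqref{eq:pot}, $u_k>\sigma$ on $\ball(y,\d(x,y))$ and $u_k<\tau$ on $\ball(x,\d(x,y))$. The first ball contains a ball of any smaller radius with $x$ on its boundary, and Lemma \ref{lem:loc}(a) applies to these \emph{tangent balls}.

Suppose that the coordinates $(a,s)$ of $x$ stay in a compact set and that $\tau-\sigma$ is bounded below. Decreasing the coordinate $w$ of $x$ leads into a tangent ball, so $x=X(a,\sigma,\phi(a,\sigma))$. If moreover $\tau$ stays in a compact subset of $I$, then similarly $y=X(b,\tau,\psi(b,\tau))$, with $b=a+o(1)$.

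Let $B\subset\R^n$ be the closed ball of volume $1$ centered at the origin. We write $|\cdot|$ for the Lebesgue measure, and set $\bar\mu=da|_B\otimes\mu^R$ and $\bar\nu=db|_B\otimes\nu^R|_I$.

\begin{pro}\label{pro:zoom}
There are positive measures $\gamma_k=\gamma_k'+\gamma_k''$ on $\spt(\pi_k)$ with the following properties.
\begin{itemize}
\item[(i)] The arches of $\gamma_k$ start at $X(a,\sigma,\phi(a,\sigma))$. The law of $(a,\sigma)$ is at most $\bar\mu$, and the law of $(\sigma,\tau)$ tends weakly to $\pi^R$.
\item[(ii)] The arches of $\gamma'_k$ end at $X(b,\tau,\psi(b,\tau))$, with $b=a+o(1)$. The law of $(b,\tau)$ under $\gamma_k'$ is at most $\bar\nu$.
\item[(iii)] The law of $\tau$ under $\gamma_k''$ tends weakly to $m_R\delta_{\sup I}$.
\end{itemize}
\end{pro}

\begin{proof}
Let $(J_i)$ be compact intervals increasing to $I$, and fix $i$. Restrict $r^{-n}\pi_k'$ and $r^{-n}\pi''_k$ to the arches with $a\in B$, $\sigma\in J_i$ and $1/i<\tau-\sigma<i$. For the first measure, require also $\tau\in J_i$.

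We claim that two starting points $x_1,x_2$ with the same $a$ and with $s_1<s_2$ satisfy
\begin{equation}\label{eq:hodo}
u_k(x_2)-u_k(x_1)\geq(1-o(1))(s_2-s_1).
\end{equation}
If $s_2-s_1\geq r^2$, this follows from \eqref{eq:u}. Otherwise, let $(x_1,y_1)$ be the first arch. Applying \eqref{eq:dist} to the center of a tangent ball, we get $\d(x_2,y_1)\leq\d(x_1,y_1)-(1-o(1))(s_2-s_1)$. Then \eqref{eq:hodo} follows from \eqref{eq:pot}, since the slopes of $\ell_k$ tend to $1$ locally uniformly on $]0,\infty[$. The symmetric argument gives \eqref{eq:hodo} for the end points of the first measure.

On the set of starting points, the map $(a,s)\mapsto(a,\sigma)$ thus sends the Lebesgue measure to at most $1+o(1)$ times the Lebesgue measure. It moves points by $o(1)$. Use \eqref{eq:tube} for $f$, and approximate the density of $\mu^R$ in $L^1$ by continuous functions. We find that the law of $(a,\sigma)$ exceeds $\bar\mu$ by a measure of mass $o(1)$. In the same way, using $g$, the law of $(b,\tau)$ under the first measure exceeds $\bar\nu$ by a mass $o(1)$. We discard these excesses. Letting $i$ tend to infinity slowly enough with $k$, we obtain the remaining assertions from \eqref{eq:vague}.
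\end{proof}

As the mass of $\gamma_k$ tends to $1$, the law of $(a,\sigma)$ tends to $\bar\mu$ in total variation. In particular, the weak convergence in (i) persists after restriction to $\{\sigma\in\Sigma\}$, for any Borel set $\Sigma$.

\subsection{Comparison with a one-dimensional potential}\label{ss:comp}

For $\sigma\in I$ and $\delta>0$, consider the open set
\[O^\delta_\sigma=\bigcup\big\{\ball\big(y,\Lambda(u_k(y)-\sigma)\big):\ u_k(y)>\sigma+\delta\big\}.\]
By \eqref{eq:pot}, $u_k>\sigma$ on this set. A function $W$ is \emph{$\lambda$-semiconcave} if $W-\frac\lambda2|\cdot|^2$ is concave. For $\lambda=\infty$ this means no condition.

\begin{defi}
Let $\delta>0$ and $\lambda\in\,]0,\infty]$. A \emph{$(\delta,\lambda)$-barrier at level $\sigma$} is a sequence of lower semicontinuous, $\lambda$-semiconcave functions $W=W_k$ on $2B$, tending uniformly to $0$, whose graphs at level $\sigma$ avoid $O_\sigma^\delta$.
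\end{defi}

For instance, $\phi(\cdot,\sigma)$ is a $(\delta,\infty)$-barrier for every $\delta$. For $s_1\in I$, let $\Sigma_\lambda(s_1)$ be the set of $s_0<s_1$ in $I$ such that
\begin{equation}\label{eq:record}
\int_{s_0}^th\ d(\mu^R-\nu^R)>0\ \text{ for all }t\in\,]s_0,s_1],\quad\text{where }h(s)=\det\big(\lambda^{-1}\Id+N(s_0,s)\big).
\end{equation}

\begin{pro}\label{pro:comp}
Let $s_0\in\Sigma_\lambda(s_1)$ and let $W$ be a $(\delta,\lambda)$-barrier at level $s_0$. Let $E_k$ be the set of $a\in B$ such that an arch of $\spt(\pi_k)$ with $\sigma=s_0$ and $s_0+\delta<\tau\leq s_1$ starts at $X(a,s_0,W(a))$. Then $|E_k|\to0$.
\end{pro}

The proof uses potentials on the line that are exactly adapted to $\ell_k$. This is why the size of the concavity never matters.

\begin{lem}\label{lem:pq}
Let $S\subset\{s_0\leq\sigma<\tau\leq s_1\}$ contain $(s_0,s_1)$, and assume that the intervals $]\sigma,\tau[$, for $(\sigma,\tau)\in S$, are nested or disjoint. There are Borel functions $p$ on $[s_0,s_1[$ and $q$ on $]s_0,s_1]$ such that
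\[q(\tau)-p(\sigma)\geq\Lambda(\tau-\sigma)\quad\text{for all }\sigma<\tau,\text{ with equality on }S.\]
Both $p(t)$ and $q(t)$ lie between $\Lambda(t-s_0)$ and $\Lambda(s_1-s_0)-\Lambda(s_1-t)$. In particular they equal $t-s_0+o(r^2)$.
\end{lem}

\begin{proof}
Take finitely many $(\sigma_i,\tau_i)\in S$, and let $\mathcal N(z)$ count the intervals $]\sigma_i,\tau_i[$ that contain $z$. Exactly $\min_{[z,z+\rho]}\mathcal N$ of them contain $[z,z+\rho]$, because the others cannot cover this segment. If we permute the $\tau_i$, keeping each right end larger than its new left end, $\mathcal N$ does not change, and at most $\min_{[z,z+\rho]}\mathcal N$ of the new intervals contain $[z,z+\rho]$. Integrating in $z$, we see that the permutation does not increase $\sum(\tau_i-\sigma_i-\rho)^+$. As $\Lambda$ is a mixture of the functions $(\cdot-\rho)^+$ with $\rho\geq0$, it does not increase $\sum\Lambda(\tau_i-\sigma_i)$.

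We now use Rockafellar's construction. Let $q(\tau)$ be the supremum of
\[\sum_{i=0}^m\Lambda(\tau_{i+1}-\sigma_i)-\sum_{i=1}^m\Lambda(\tau_i-\sigma_i)\]
over the chains $(\sigma_i,\tau_i)_{0\leq i\leq m}$ in $S$ with $(\sigma_0,\tau_0)=(s_0,s_1)$ and $\sigma_i<\tau_{i+1}$, where $\tau_{m+1}=\tau$. Set $p(\sigma)=\inf_{\tau>\sigma}(q(\tau)-\Lambda(\tau-\sigma))$. Both functions are semicontinuous. By the first paragraph, $q(s_1)=\Lambda(s_1-s_0)$. The bounds follow from this, from the chain with $m=0$ and from the superadditivity of $\Lambda$. Appending $(\sigma,\tau)\in S$ to a chain gives $q(\tau')\geq q(\tau)-\Lambda(\tau-\sigma)+\Lambda(\tau'-\sigma)$ for all $\tau'>\sigma$, which is the equality on $S$.
\end{proof}

We shall use twice the following elementary fact.
\begin{itemize}
\item[$(\star)$] Suppose that a semiconcave function is touched from below, at each point of a set and on neighborhoods of a fixed size, by functions bounded in $C^2$. Then it is differentiable at these points and its gradient is Lipschitz on this set, with a constant depending only on the bounds.
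\end{itemize}

\begin{proof}[Proof of Proposition \ref{pro:comp}]
We may assume $s_0+\delta<s_1$. Let $F(t)$ be the integral in \eqref{eq:record}. Apply Proposition \ref{pro:line} to the measures $h\mu^R$ and $h\nu^R+F(s_1)\delta_{s_1}$ on $[s_0,s_1]$. We get a plan $\kappa$, independent of $k$, concentrated on a set $S$ as in Lemma \ref{lem:pq}. It satisfies
\begin{equation}\label{eq:kappa}
\kappa\{\sigma\leq s_0+\delta/2,\ \tau=s_1\}=\min_{[s_0+\delta/2,\,s_1]}F>0.
\end{equation}
Let $p,q$ be given by Lemma \ref{lem:pq}, and let $\theta$ be the distance to the graph of $W$ at level $s_0$. For $\sigma,\tau\in\,]s_0,s_1[$, define
\begin{align*}
\Omega^-_\sigma&=\{a\in B:\ \theta(X(a,\sigma,\phi(a,\sigma)))\leq p(\sigma)\},\\
\Omega^+_\tau&=\{b\in B:\ \theta(X(b,\tau,\psi(b,\tau)))\leq q(\tau)\}.
\end{align*}
We show that the mass in $\Omega^-$ must be sent to $\Omega^+$, and that $\Omega^+$ is too small to receive it unless $|E_k|\to0$.

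\medskip\noindent\emph{Step 1: arches from $\Omega^-$ end in $\Omega^+$.}
Consider an arch $(x,y)$ of $\gamma_k$ with $s_0<\sigma<s_1$ and $a\in\Omega^-_\sigma$. Then $\theta(y)\leq p(\sigma)+\Lambda(\tau-\sigma)$. If $\tau>s_1$, the barrier property gives $\theta(y)\geq\Lambda(\tau-s_0)$, and so
\[\Lambda(\tau-s_0)-\Lambda(\tau-\sigma)\leq\Lambda(s_1-s_0)-\Lambda(s_1-\sigma).\]
This forces the convex function $\Lambda$ to be affine on $[s_1-\sigma,s_1-s_0]$. By admissibility, $\sigma-s_0=o(1)$. Hence, apart from a mass $o(1)$, these arches have $\tau<s_1$, belong to $\gamma_k'$ and satisfy $\theta(y)\leq q(\tau)$. By Proposition \ref{pro:zoom},
\begin{equation}\label{eq:balance}
\int_{s_0}^{s_1}|\Omega^-_\sigma|\,d\mu^R(\sigma)\leq\int_{s_0}^{s_1}|\Omega^+_\tau|\,d\nu^R(\tau)+o(1).
\end{equation}

\noindent\emph{Step 2: the level sets of $\theta$.}
Fix $t\in\,]s_0,s_1[$ and let $L=t-s_0+o(r^2)$. For $b\in\frac32B$, we have $\theta(X(b,t,w))\leq L$ if and only if
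\[w\geq V(b):=\min_{a_0\in2B}G^L_{s_0,t}(a_0,W(a_0),b),\]
with the same cases of equality. By \eqref{eq:G}, the function $V$ is $o(1)$ and uniformly Lipschitz, and a minimizer satisfies $a_0=b+o(1)$. We claim that, in the sense of semiconcavity,
\begin{equation}\label{eq:semi}
D^2V\leq P_0(t)+o(1),\qquad\text{where }P_0(t)=\big(\lambda^{-1}\Id+N(s_0,t)\big)^{-1}.
\end{equation}
For $\lambda=\infty$ this is clear from \eqref{eq:G}. Otherwise, let $\Pi$ be a paraboloid with Hessian $\lambda\Id$ that touches $W$ from above at $a_0$, and let $\Theta=(\Id+\lambda N(s_0,t))^{-1}$. The function $\xi\mapsto G(a_0+\Theta\xi,\Pi(a_0+\Theta\xi),b+\xi)$ touches $V(b+\cdot)$ from above at $0$. Its Hessian is $\lambda \Theta^2+(\Id-\Theta)^2P(s_0,t)+o(1)=P_0(t)+o(1)$, which proves the claim.

Suppose now that $G=G^{L'}_{t',t}$ for a fixed $t'<t$, and that for $i=1,2$ the function $G(a_i,w_i,\cdot)$ touches $V$ from above at a point of differentiability $b_i$. Write $\Delta$ for the difference between the indices $1$ and $2$. The equalities $V(b_i)=G(a_i,w_i,b_i)$ give $\Delta w=O(|\Delta a|+|\Delta b|)$. The equalities $\nabla V(b_i)=\nabla_bG(a_i,w_i,b_i)$ then give
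\begin{equation}\label{eq:two}
\Delta\nabla V=P(t',t)(\Delta b-\Delta a)+o(1)(|\Delta a|+|\Delta b|).
\end{equation}

\noindent\emph{Step 3: for fixed $(\sigma,\tau)\in S$ with $s_0<\sigma<\tau<s_1$,}
\begin{equation}\label{eq:back}
|\Omega^+_\tau|/h(\tau)\leq|\Omega^-_\sigma|/h(\sigma)+o(1).
\end{equation}
Take $V$ for $t=\tau$ and $L=q(\tau)$. Let $b\in\Omega^+_\tau$ be a point of differentiability of $V$. Let $y=X(b,\tau,V(b))$, and let $z$ be a nearest point to $y$ on the graph of $W$. On the geodesic from $z$ to $y$, take the point $x$ with $\d(z,x)=p(\sigma)$. As $(\sigma,\tau)\in S$, we have $\d(x,y)=\Lambda(\tau-\sigma)$. By Lemma \ref{lem:loc}(b), $x=X(a,\sigma,w)$ with $a=b+o(1)$ and $w=o(1)$. Since $\psi(b,\tau)\geq V(b)$, inequality \eqref{eq:pot} yields
\[\d\big(X(a,\sigma,\phi(a,\sigma)),y\big)\geq\d\big(X(a,\sigma,\phi(a,\sigma)),X(b,\tau,\psi(b,\tau))\big)\geq\Lambda(\tau-\sigma).\]
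So $\phi(a,\sigma)\geq w$, and $X(a,\sigma,\phi(a,\sigma))$ is within distance $p(\sigma)$ of $z$. Thus $a\in\Omega_\sigma^-$, except when $b$ lies in a layer of measure $o(1)$ along $\partial B$.

The points at distance $\Lambda(\tau-\sigma)$ from $x$ satisfy $\theta\leq q(\tau)$. Hence $G_{\sigma,\tau}^{\Lambda(\tau-\sigma)}(a,w,\cdot)$ touches $V$ from above at $b$. Let $P=P(\sigma,\tau)$ and $H=P-P_0(\tau)$, which is positive definite. For two such points $b_1,b_2$, formulas \eqref{eq:semi} and \eqref{eq:two} give
\[H[\Delta b]\leq P\Delta a\cdot\Delta b+o(1)(|\Delta a|+|\Delta b|)|\Delta b|.\]
In the Euclidean norm $\|\cdot\|$ defined by $H$, it follows that $\|\Delta b\|\leq(1+o(1))\|H^{-1}P\Delta a\|$. Therefore $|\Omega^+_\tau|\leq\det(H^{-1}P)\,|\Omega^-_\sigma|+o(1)$. Finally $\det(P^{-1}H)=\det(\Id-N(\sigma,\tau)P_0(\tau))=h(\sigma)/h(\tau)$, which proves \eqref{eq:back}.

\medskip\noindent\emph{Step 4: for fixed $(\sigma,s_1)\in S$ with $s_0<\sigma\leq s_0+\delta/2$,}
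\begin{equation}\label{eq:seed}
|E_k|\leq C_\sigma|\Omega^-_\sigma|+o(1).
\end{equation}
Let $a_0\in E_k$ and let $(z,y)$ be a corresponding arch, with $u_k(y)=\tau$. By the barrier property, $\theta(y)=\d(z,y)=\Lambda(\tau-s_0)$. Let $x=X(a,\sigma,w)$ be the point of the geodesic from $z$ to $y$ with $\d(z,x)=p(\sigma)$. By Lemma \ref{lem:loc}, $a=a_0+o(1)$ and $w=o(1)$. Here $p(\sigma)=\Lambda(s_1-s_0)-\Lambda(s_1-\sigma)$ and $\tau\leq s_1$. So convexity and \eqref{eq:pot} give
\[\d(x,y)\leq\Lambda(\tau-\sigma)\leq\d\big(X(a,\sigma,\phi(a,\sigma)),y\big).\]
As in Step 3, $\phi(a,\sigma)\geq w$ and $a\in\Omega^-_\sigma$, except for $a_0$ in a layer of measure $o(1)$.

Take $V$ for $t=\sigma$ and $L=p(\sigma)$. We have $\theta(x)=p(\sigma)$, and $\theta>p(\sigma)$ on $\ball(y,\d(x,y))$. By \eqref{eq:ball}, the function $V$ is touched from below at $a$ by a function bounded in $C^2$, because $\tau-\sigma\geq\delta/2$. By $(\star)$, $\nabla V$ is uniformly Lipschitz on the set of these points $a$. Also, $G^L_{s_0,\sigma}(a_0,W(a_0),\cdot)$ touches $V$ from above at $a$. Now \eqref{eq:two} gives $|\Delta a_0|\leq C|\Delta a|$, whence \eqref{eq:seed}.

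\medskip\noindent\emph{Conclusion.}
Integrate \eqref{eq:back} with respect to $\kappa$ on $\{\tau<s_1\}$. The error term may be taken between $0$ and the $\kappa$-integrable function $1/h(\tau)$, so its integral tends to zero. Subtracting from \eqref{eq:balance}, we get
\[\int_{\{\tau=s_1\}}\frac{|\Omega^-_\sigma|}{h(\sigma)}\,d\kappa\longrightarrow0.\]
By \eqref{eq:kappa}, \eqref{eq:seed} and Fatou's lemma, $|E_k|$ cannot stay away from $0$ along a subsequence.
\end{proof}

Call $s_0\in I$ a \emph{source point} if it is a Lebesgue point of the density of $\mu^R-\nu^R$ at which this density is positive. These points carry $\mu^R$. Call $(\Sigma,\delta)$ a \emph{gap pair} if $\Sigma\subset I$ is compact, $\delta>0$, $\Sigma+\delta\subset I$ and $\pi^R\{\sigma\in\Sigma,\ \tau\leq\sigma+\delta\}=0$.

\begin{cor}[No short arches]\label{cor:gap}
There are gap pairs with $\mu^R(\Sigma)$ arbitrarily close to $1$.
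\end{cor}

\begin{proof}
Apply Proposition \ref{pro:comp} with $\lambda=\infty$ and $W=\phi(\cdot,s_0)$, and integrate in $s_0$. As the law of $(a,\sigma)$ is at most $\bar\mu$, we get $\gamma_k\{\sigma\in\Sigma_\infty(s_1),\ \sigma+\delta<\tau<s_1\}\to0$ for all $\delta>0$. Hence $\pi^R\{\sigma\in\Sigma_\infty(s_1),\ \tau<s_1\}=0$.

At a source point $s_0$, the integral in \eqref{eq:record} is equivalent to a positive multiple of $(t-s_0)^{n+1}$ as $t\downarrow s_0$. So $s_0\in\Sigma_\infty(s_1)$ for some rational $s_1>s_0$. Thus, for almost every $\sigma$, the conditional law of $\tau$ is supported away from $\sigma$. We conclude by inner regularity.
\end{proof}

\subsection{Barriers with small curvature}\label{ss:flat}

\begin{pro}\label{pro:flat}
Let $\lambda\in\,]0,1]$ and $\eps>0$. There are a gap pair $(\Sigma,\delta)$ and $(\delta,\lambda)$-barriers $W(\cdot,\sigma)$ at the levels $\sigma\in\Sigma$ such that
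\[\liminf_k\ \bar\mu\{(a,\sigma):\ \sigma\in\Sigma,\ W(a,\sigma)=\phi(a,\sigma)\}\geq1-\eps.\]
\end{pro}

\begin{proof}
Take two gap pairs $(\Sigma_0,\delta_0)$ and $(\Sigma,\delta)$ with $\Sigma_0\subset\Sigma$, to be specified at the end. Choose $K$ such that $P(\sigma,\sigma+\delta/2)\leq (K-1)\Id$ on $\Sigma$, and define $K_0$ in the same way for $(\Sigma_0,\delta_0)$. Apart from a $\gamma_k$-mass $o(1)$, which we ignore, $\tau>\sigma+\delta$ when $\sigma\in\Sigma$, and $\tau>\sigma+\delta_0$ when $\sigma\in\Sigma_0$.

\medskip\noindent\emph{Step 1: the barriers.}
For $\sigma\in\Sigma$ and $a\in2B$, set
\[\phi^*(a,\sigma)=\sup\{w\in[-1,1]:\ X(a,\sigma,w)\in O^\delta_\sigma\}.\]
Then $\phi^*=o(1)$. The upper bound comes from \eqref{eq:u}. The lower bound comes from \eqref{eq:ball}, applied to the center $X(a,t,\psi(a,t))$ for a fixed $t\in I$ with $t>\max\Sigma+\delta$.

For large $k$, the set $O^\delta_\sigma$ is a union of open balls of radius $\delta/2$. By compactness, $X(a,\sigma,\phi^*(a,\sigma))$ lies on the boundary of an open ball of radius $\delta/2$ contained in $O^\delta_\sigma$. By Lemma \ref{lem:loc}(a) and \eqref{eq:ball}, the function $\phi^*(\cdot,\sigma)$ is therefore touched from below at every point by a function bounded in $C^2$, with Hessian at least $-K\Id$. The same ball shows that $\phi^*\leq\phi$. The tangent balls show that $\phi^*=\phi$ at the starting point of an arch with $\tau>\sigma+\delta$. Hence $\phi^*=\phi$ on $B\times\Sigma$ outside a set of $\bar\mu$-measure $o(1)$.

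Let $\hat\phi(\cdot,\sigma)$ and $\hat\psi(\cdot,\tau)$ be the smallest $\lambda$-semiconcave majorants on $2B$ of $\phi^*(\cdot,\sigma)$ and $\psi(\cdot,\tau)$. They are $o(1)$, and $W=\hat\phi(\cdot,\sigma)$ is a continuous $(\delta,\lambda)$-barrier. We have to show that the \emph{contact set} $\{\hat\phi=\phi^*\}$ is large.

\medskip\noindent\emph{Step 2: two Jacobians.}
Let $A$ and $A'$ be the Alexandrov Hessians of $\hat\phi$ and $\hat\psi$ in the first variable. Set
\[\alpha=\det(\Id-A/\lambda)\,\mathbf 1_{\{\hat\phi=\phi^*\}},\qquad\beta=\det(\Id-A'/\lambda),\]
with $\alpha=0$ for $\sigma\notin\Sigma$. Both functions are nonnegative. On the contact set $-K\Id\leq A\leq\lambda\Id$, so $\alpha$ is bounded independently of $k$. We claim that, for $\sigma\in\Sigma$ and $\tau\in I$,
\begin{equation}\label{eq:abp}
\int_B\alpha(a,\sigma)\,da\geq1-o(1),\qquad\int_B\beta(b,\tau)\,db\leq1+o(1).
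\end{equation}
For $v\in(1-o(1))B$, a maximizer $a$ of $\phi^*(\cdot,\sigma)-\frac\lambda2|\cdot-v|^2$ is a contact point in $B$, and $v=a-\nabla\hat\phi(a,\sigma)/\lambda$. By $(\star)$ this map is Lipschitz on the contact set in $B$, so the area formula gives the first inequality. The second integral is at most the measure of the image of $B$ by the subdifferential of the convex function $\frac12|b|^2-\hat\psi(b,\tau)/\lambda$. This image is contained in $(1+o(1))B$.

\medskip\noindent\emph{Step 3: the Jacobian increases along the arches of $\gamma_k'$.}
Fix a compact set $J\subset I$, and consider an arch of $\gamma_k'$ with $\sigma\in\Sigma$ and $\tau\in J$. We omit these two levels from the notation, and write $P=P(\sigma,\tau)$ and $G=G_{\sigma,\tau}^{\Lambda(\tau-\sigma)}$. As the graph of $\phi^*$ avoids $O^\delta_\sigma$, we have $\psi(b')\leq G(a',\phi^*(a'),b')$ on $2B\times2B$. Let $\vartheta=K/(K+\lambda)$. We claim that
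\begin{equation}\label{eq:hats}
\hat\psi(b')\leq G(a',\hat\phi(a'),b')\qquad\text{if }a',b'\in\tfrac32B\text{ and }a'-b'\in\tfrac{1-\vartheta}2B.
\end{equation}
Indeed, let $\Pi$ be a paraboloid with Hessian $\lambda\Id$ that touches $\hat\phi$ from above at $a'$. For $b''\in2B$, the point $a''=a'+\vartheta(b''-b')$ lies in $2B$, so the function $b''\mapsto G(a'',\Pi(a''),b'')$ majorizes $\psi$. The eigenvalues of its Hessian are at most $\lambda\vartheta^2+K(1-\vartheta)^2+o(1)=\lambda\vartheta+o(1)$, which is less than $\lambda$ for large $k$. So it majorizes $\hat\psi$, and $b''=b'$ gives \eqref{eq:hats}.

Assume that the arch starts in the contact set. Then $\hat\psi(b)\geq\psi(b)=G(a,\hat\phi(a),b)$, so \eqref{eq:hats} is an equality at $(a,b)$. By Proposition \ref{pro:zoom}, the Hessians $A$ at $a$ and $A'$ at $b$ exist for almost every arch. The second order condition reads
\[A'[\xi']\leq A[\xi]+P[\xi-\xi']+o(1)(|\xi|^2+|\xi'|^2)\qquad\text{for all }\xi,\xi'\in\R^n.\]
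Choose $\xi=(\Id-\frac{A}{2K})\xi'$. Since $P\leq K\Id$, and $t(1-\frac t{2K})^2+\frac{t^2}{4K}\leq t-\frac{t^2}{2K}$ for $t\leq K$, we get $A'\leq A-\frac{A^2}{2K}+o(1)$. If $t_1\leq\dots\leq t_n$ are the eigenvalues of $A$, this gives
\begin{equation}\label{eq:det}
\beta\geq\prod_{i=1}^n\Big(1-\frac{t_i}\lambda+\frac{t_i^2}{2K\lambda}\Big)-o(1)\geq\alpha-o(1).
\end{equation}

When $\sigma\in\Sigma_0$ we have $P\leq(K_0-1)\Id$. The choice $\xi'=0$ then shows that $t_1\geq-K_0$, and \eqref{eq:det} holds with $K_0$ in place of $K$. If moreover $\alpha>1$, then $t_1<0$ and $\alpha\leq(1+|t_1|/\lambda)^n$, while the product in \eqref{eq:det} is at least
\[\alpha\Big(1+\frac{t_1^2}{2K_0(\lambda+|t_1|)}\Big)\geq\alpha+\frac{t_1^2}{4K_0^2}.\]
So there is $c>0$, depending only on $n$, $\lambda$ and $K_0$, such that the bounded function
\[\tilde\alpha=\alpha+c\,\mathbf 1_{\{\sigma\in\Sigma_0\}}\big((\alpha-1)^+\big)^2\]
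satisfies $\tilde\alpha(a,\sigma)\leq\beta(b,\tau)+o(1)$. This inequality is trivial for the arches that do not start in the contact set. We integrate it, using \eqref{eq:abp} and Proposition \ref{pro:zoom}(ii). The arches with $\tau\notin J$ have mass at most $\nu^R(I\setminus J)$, and $J$ is arbitrary. Thus
\begin{equation}\label{eq:reg}
\limsup_k\int\tilde\alpha\,d\gamma_k'\leq\nu^R(I).
\end{equation}

\noindent\emph{Step 4: the arches of $\gamma_k''$.}
We claim that
\begin{equation}\label{eq:sing}
\limsup_k\int\tilde\alpha\,d\gamma_k''\leq m_R.
\end{equation}
This is clear if $m_R=0$. Otherwise $Y(\sup I)=0$, so $P(\sigma,t)\to0$ uniformly on $\Sigma$ as $t\uparrow\sup I$. Fix $t\in I$ close to $\sup I$. Apart from a mass $o(1)$, the arches of $\gamma_k''$ have $\tau>t$. For those that start in the contact set, the tangent ball of radius $\Lambda(t-\sigma)$ and \eqref{eq:ball} give $A\geq-P(\sigma,t)-o(1)$. Hence $\alpha\leq\det(\Id+P(\sigma,t)/\lambda)+o(1)$, and \eqref{eq:sing} follows as $t\uparrow\sup I$.

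\medskip\noindent\emph{Conclusion.}
Adding \eqref{eq:reg} and \eqref{eq:sing} gives $\limsup_k\int\tilde\alpha\,d\bar\mu\leq1$. By the first inequality in \eqref{eq:abp},
\[c\,\limsup_k\int_{B\times\Sigma_0}\big((\alpha-1)^+\big)^2d\bar\mu\leq1-\mu^R(\Sigma).\]
The indicator of the contact set is at least $\alpha-(\alpha-1)^+$. Using \eqref{eq:abp} again and the Cauchy--Schwarz inequality, we obtain
\[\liminf_k\bar\mu\{\sigma\in\Sigma_0,\ \hat\phi=\phi^*\}\geq\mu^R(\Sigma_0)-\sqrt{(1-\mu^R(\Sigma))/c}.\]
By Corollary \ref{cor:gap}, we can first choose $\Sigma_0$ with $\mu^R(\Sigma_0)\geq1-\eps/2$, which fixes $c$. We then choose $\Sigma\supset\Sigma_0$ so that the square root is at most $\eps/2$.
\end{proof}

\paragraph{End of the proof of $1\Rightarrow4$.}
Fix $\lambda\in\,]0,1]$, $s_1\in I$ and $\eps>0$. Apply Proposition \ref{pro:comp} to the barriers of Proposition \ref{pro:flat}, at each level $s_0\in\Sigma\cap\Sigma_\lambda(s_1)$, and integrate in $s_0$. This gives $\limsup_k\gamma_k\{\sigma\in\Sigma_\lambda(s_1),\ \tau<s_1\}\leq\eps$. As $\eps$ is arbitrary,
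\begin{equation}\label{eq:final}
\pi^R\{\sigma\in\Sigma_\lambda(s_1),\ \tau<s_1\}=0.
\end{equation}
Let $s_0$ be a source point and $s_0<s_1<T_R(s_0)$. Then $F_R(t)-F_R(s_0)\geq c'(t-s_0)$ on $[s_0,s_1]$ for some $c'>0$. The integral in \eqref{eq:record}, multiplied by $\lambda^n$, differs from $F_R(t)-F_R(s_0)$ by at most $C\lambda(t-s_0)$. Hence $s_0\in\Sigma_\lambda(s_1)$ for small $\lambda$.

Using \eqref{eq:final} for all rational $\lambda$ and $s_1$, we conclude that $\tau\geq T_R(\sigma)$ holds $\pi^R$-almost everywhere. Both sides have law $\nu^R$, so they are equal. Thus $\pi^R=(\id,T_R)_\#\mu^R$ on almost every ray, and $\pi$ is the excursion coupling.\qed

\section{Completion of the proofs of the Main Theorem and its corollary}\label{sec:end}

\begin{proof}[Proof of the Main Theorem]
Only $4\Rightarrow1$ is left. For each $k$, choose an $\ell_k$-optimal element of the compact set $\ma(\mu,\nu)$. This sequence has a cluster point, which is the excursion coupling by $1\Rightarrow4$.
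\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In 1', the sequence $(\pi_k)$ is tight and its only cluster point is the excursion coupling. If $\mu\perp\nu$, this coupling is $(\id,T)_\#\mu$. By Lusin's theorem, $T$ is continuous on a compact set $D$ with $\mu(D)$ close to $1$. The closed set $\{x\in D,\ \d(y,T(x))\geq\eps\}$ is negligible for the limit, so its $\pi_k$-measure tends to zero. Moreover $\pi_k\{x\notin D\}\to1-\mu(D)$. This proves 1'.

For 1'', suppose that infinitely many $\ell_k$ are affine on $[\rho,\rho']$, where $0<\rho<\rho'$. Let $\mu$ be uniform on a ball of radius $(\rho'-\rho)/4$, and let $\nu$ be its translate by a vector of length $(\rho+\rho')/2$. All distances between the two supports lie in $[\rho,\rho']$. The translation is $\id$-optimal, so it is $\ell_k$-optimal for infinitely many $k$. It is increasing on each ray, whereas the excursion coupling is decreasing.
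\end{proof}

\section{Concluding remarks on the literature and on the assumptions}\label{sec:rem}

\begin{rem}[Origin of the tools]
Comparing two potentials through the set where one lies above the other goes back to Aleksandrov; see McCann \cite{Mc} for its use in optimal transport. The first inequality in \eqref{eq:abp} is the Alexandrov--Bakelman--Pucci argument \cite[Chapter 3]{CC}. De Philippis and Figalli \cite{DF} used contact sets of convex envelopes to prove strong convergence of second derivatives for the Monge--Amp\`ere equation, and Proposition \ref{pro:flat} is in the same spirit. Parts (a) and (b) of Lemma \ref{lem:rays} belong to the classical analysis of transport rays \cite{FM,Kl}.
\end{rem}

\begin{rem}[Power costs]
Under (H), the choice $\ell_k(t)=t^{1-\eps_k}$ proves Juillet's conjecture on every complete manifold, without the logarithmic moment condition of \cite{Ka}. No moment at all is needed, so the Monge problem may even have infinite value.
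\end{rem}

\begin{rem}[What is not covered]
The Main Theorem does not contain all earlier results. On the line, Juillet allows arbitrary marginals with finite first moment. In Euclidean spaces, Kanoria allows an arbitrary singular target, under his assumptions on the costs and the moments. We make no claim for general admissible sequences when (H) fails, apart from the symmetric case in which $\mu$ and $\nu$ are exchanged. Our proof uses the assumption on $\nu$ in an essential way: absolute continuity gives the bound in Proposition \ref{pro:zoom}(ii), and the condition $\mathcal H^1(Z)=0$ makes the rays focus completely on the singular part.
\end{rem}

\end{document}
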